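\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QM}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mfi}{\mathbf{i}}
\newcommand{\mfm}{\mathbf{m}}
\newcommand{\mfk}{\mathbf{k}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
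\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Newton-Okounkov bodies and rigged configurations]{Newton-Okounkov bodies of affine Schubert varieties and quasi-map spaces, and rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newton-Okounkov bodies, generalized Bott-Samelson varieties, quasi-maps, rigged configurations}

\begin{abstract}
For a simple group of any type, we compute Newton-Okounkov bodies for all dominant line bundles on two families of varieties. The first consists of the convolution varieties of the affine Grassmannian, and it accounts for every spherical Schubert variety. The second consists of Drinfeld's compactified spaces of rational curves in the flag variety. The bodies are explicit rational polytopes, and the values of the extremal sections are exactly the rigged configurations of the Bethe ansatz. We deduce a cancellation-free decomposition of the sections on every quasi-map space.
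\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we show that rigged configurations are the values of a valuation, and we compute the resulting Newton-Okounkov bodies. The theory of these bodies \cite{KK,LM} turns the sections of a line bundle into lattice points of a convex set. Writing down that set is usually hard. In Lie theory the known answers mostly come from crystal bases, as in the work of Kaveh \cite{Kav} on flag varieties and of Fujita \cite{Fu} on Bott-Samelson varieties. Harada and Yang \cite{HY} found inequalities in closed form for a Bott-Samelson variety. Their body is a Grossberg-Karshon twisted cube, and their result requires a condition \textbf{(P)} which excludes negative terms from the Grossberg-Karshon character formula.

We obtain inequalities in closed form, with no such condition, for two families attached to the loop group of a simple group $G$. A word $\mfi$ determines a \textbf{convolution variety} $X_\mfi$, which is a generalized Bott-Samelson variety of affine type. A multiplicity list $\mfm$ determines a line bundle $L_{\mfi,\mfm}$ on it. Taking $\mfm=(0,\dots,0,m)$ gives the section rings of all spherical Schubert varieties in the affine Grassmannian. Next, a degree $d$ determines the \textbf{quasi-map space} $\QM_d$. It compactifies the space of maps $\PP^1\to G/B$, and its line bundles $\OO(\la)$ govern the quantum $K$-theory of $G/B$ \cite{BF1}. Here is our main result; Theorem~\ref{thm:main} is the precise version.

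\begin{theorem*}
Let $(X,L)$ be $(X_\mfi,L_{\mfi,\mfm})$ for any $\mfi$ and $\mfm$, or $(\QM_d,\OO(\la))$ for any $d$ and any dominant $\la$. There is a valuation $\nu$ whose values on the $U^-$-invariant sections of $L$ are exactly the rigged configurations of Definition~\ref{def:RC}, with explicitly shifted riggings. The Newton-Okounkov body $\Delta(X,L,\nu)$ is a rational polytope. It is fibered in string polytopes of $G$ over a polytope whose inequalities are read off from the Cartan matrix.
\end{theorem*}

Rigged configurations were introduced to count solutions of the Bethe equations \cite{KR}. They are lists of partitions whose rows carry integer labels, called riggings. The theorem says that they form a semigroup, in which multiplying sections adds the partitions row by row. For quasi-map spaces, the degree bounds the number of rows. This gives a Borel-Weil theorem for $\QM_d$ (Corollary~\ref{cor:BW}): as a module for $G\times SL_2$,
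\[
H^0(\QM_d,\OO(\la))^*\;\cong\;\bigoplus_{l}\ V(\wt l)\boxtimes\bigotimes_{i,\;t\ge0}\Sym^{n_{i,t}}\big(\Sym^{P_{i,t}}\C^2\big).
\]
Here $l$ runs over lists of partitions with at most $d_i$ rows in the $i$-th one, $n_{i,t}$ counts rows of length $t$, and the $P_{i,t}$ are vacancy numbers. We also get a positive integral formula for the degree of $\QM_d$.

The closest earlier work is the following. Explicit polytopes for quasi-maps to Grassmannians come from the degenerations in \cite{SS,FMP}. Braverman and Finkelberg \cite{BF2} and Kato \cite{Kat} related $H^0(\QM_d,\OO(\la))$ to Weyl modules, and \cite{BF2} expresses its character as a sum of rational functions in the simply-laced case. Positive formulas of the above ``fermionic'' kind were known in two limits. For $d\to\infty$ there is the formula for fusion products \cite{AK,DK}. For $\la\to\infty$ there is the formula for functions on based quasi-maps \cite{FFJMM,BF1}. We have not found the formula for finite $d$ and $\la$, or the polytopes, in the literature.

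The proof follows the two-step plan of \cite{HY}: first bound the values, then count. We write an invariant section in terms of the poles $w_a$ and residues $p_a$ of a rational curve, which are essentially the coordinates of \cite{FKMM}. The leading exponent in $p$ is the configuration, and the leading exponent in $w$ is the rigging. Products of $SL_2$-curves, taken in different orders, bound the zeros and poles of the leading coefficient, and these bounds add up to the vacancy numbers. For a single tensor product, estimates of this kind go back to Feigin and Stoyanovsky \cite{FS} and to Ardonne and Kedem \cite{AK}, in other variables. Our filtration by configurations is also close to the monopole filtration of \cite{BFN}. What we add is a multiplicative version of these estimates on a projective variety, together with the convexity of the resulting region.

The count rests on the Kirillov-Reshetikhin formula, whose proof was completed by Di Francesco and Kedem \cite{DK}. Their theorem says that the terms with negative vacancy numbers in a signed sum cancel, and it does for us what condition \textbf{(P)} does in \cite{HY}. It settles $X_\mfi$ directly. For $\QM_d$ we obtain enough sections by evaluating curves at varying points of $\PP^1$. The passage from invariant sections to all sections is the method of \cite{Ok,AB,Kav}.

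Section~\ref{sec:prelim} introduces the varieties and states the results that we quote. Section~\ref{sec:bijection} defines the polytopes, and Section~\ref{sec:NO} proves the main theorem. Section~\ref{sec:examples} contains examples.

Two limitations suggest further work. First, our value semigroup is explicit but need not be finitely generated (Example~\ref{ex:nonfg}), so we make no claim about toric degenerations. Second, we treat only $G$-stable varieties, and one would like to reach all affine Bott-Samelson varieties. It would also be interesting to compare $\nu$ with the crystal valuations, since this might explain the bijections between rigged configurations and paths.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation, defines the two families of varieties, and records the counting theorem (Theorem~\ref{thm:KR}).

\subsection{Notation}
\begin{itemize}
\item $G$ is a simply connected simple complex group of rank $r$, with Lie algebra $\g$ and $N$ positive roots.
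\item $T$ is a maximal torus, and $U,U^-$ are opposite maximal unipotent subgroups normalized by $T$. The Lie algebras of $T$ and $U$ are $\mathfrak t$ and $\mathfrak u$.
\item $\alpha_i,\alpha_i^\vee,\varpi_i,\varpi_i^\vee$ are the simple roots, simple coroots, fundamental weights and fundamental coweights. We put $\la_i=\langle\la,\alpha_i^\vee\rangle$, and $c_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle\ge0$ for $i\ne j$.
\item $t_i\in\{1,2,3\}$ is the squared length of a long root divided by that of $\alpha_i$.
\item $E_i,f_i$ are the raising and lowering Chevalley generators, and $y_i(x)=\exp(xf_i)$.
\item $V(\eta)$ is the irreducible module of highest weight $\eta$, and $u_i\in V(\varpi_i)$ is a highest weight vector.
\item $(j_1,\dots,j_N)$ is a fixed reduced word for the longest Weyl group element, and $\Sigma(\eta)\subset\R^N$ is the corresponding string polytope. The pairs $(\eta,\mathbf b)$ with $\eta$ dominant and $\mathbf b\in\Sigma(\eta)$ form an explicit rational polyhedral cone \cite{Li,BZ}.
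\end{itemize}

\subsection{Convolution varieties and quasi-map spaces}

Let $\Gr$ be the affine Grassmannian of the adjoint group of $G$, with loop variable $z$ and base point $o$. Let $\OO(1)$ be the ample generator of the Picard group of each component. For a dominant coweight $\mu$, let $\Gr^\mu$ be the closure of $G[[z]]z^{-\mu}o$. The Demazure module $D(m,\mu)=H^0(\Gr^\mu,\OO(m))^*$ is generated by a vector $u$ lying over $z^{-\mu}o$. This vector has weight $m\sum_it_i\langle\alpha_i,\mu\rangle\varpi_i$, and it is killed by
\begin{equation}\label{eq:Dem}
\mathfrak u[z],\qquad \mathfrak t\otimes z\C[z],\qquad f_i\otimes z^{\langle\alpha_i,\mu\rangle}\C[z].
\end{equation}

\begin{definition}
Let $\mfi=(i_1,\dots,i_n)\in\{1,\dots,r\}^n$. The \textbf{convolution variety} $X_\mfi\subset\Gr^n$ consists of the tuples $(g_1o,\dots,g_no)$ with $g_{h-1}^{-1}g_ho\in\Gr^{\varpi_{i_h}^\vee}$ for all $h$, where $g_0=1$. For $\mfm\in\Z_{\ge0}^n$, the line bundle $L_{\mfi,\mfm}$ is the restriction of $\OO(m_1)\boxtimes\dots\boxtimes\OO(m_n)$.
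\end{definition}

Put $\mu_h=\varpi_{i_1}^\vee+\dots+\varpi_{i_h}^\vee$. The variety $X_\mfi$ is normal and projective, and its $h$-th projection has image $\Gr^{\mu_h}$. The last projection is birational. The point $(z^{-\mu_h}o)_h$ is fixed by $U[[z]]$ and has a dense $U^-[[z]]$-orbit.

\begin{definition}
Let $d\in\Z_{\ge0}^r$. Let $\widehat\QM_d$ be the variety of tuples $v=(v_1(z),\dots,v_r(z))$ such that each $v_i\in V(\varpi_i)[z]$ is nonzero of degree at most $d_i$, and $v(z)$ lies in the closure of $G\cdot(u_1,\dots,u_r)\cong G/U$ for all $z$. The \textbf{quasi-map space} is $\QM_d=\widehat\QM_d/(\C^*)^r$. Sections of $\OO(\la)$ are the regular functions on $\widehat\QM_d$ that are homogeneous of degree $\la_i$ in $v_i$.
\end{definition}

We always use the reduced structure. The projective variety $\QM_d$ is irreducible of dimension $N+2|d|$, where $|d|=\sum d_i$ \cite{FM}, and it is normal \cite{BF1}. Viewing $v_i$ as a binary form of degree $d_i$ gives an action of $SL_2$ that commutes with $G$.

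\subsection{Rigged configurations}

For $k\ge0$ and $\zeta\in\C$, the \textbf{Kirillov-Reshetikhin module} $K_{i,k}(\zeta)$ is the $\g[z]$-module generated by a vector $u$ of weight $k\varpi_i$, subject to the relations that $u$ is killed by
\[
\mathfrak u[z],\qquad \mathfrak t\otimes(z-\zeta)\C[z],\qquad f_j\otimes(z-\zeta)^{\delta_{ij}}\C[z]\ \ (1\le j\le r),\qquad f_i^{k+1}.
\]
It is finite-dimensional, and its $\g$-module structure $K_{i,k}$ is independent of $\zeta$. A tensor product of such modules at distinct points is generated by the product of the generators \cite{FeL}.

\begin{lemma}\label{lem:char}
Put $k_h=t_{i_h}(m_h+\dots+m_n)$. Then $H^0(X_\mfi,L_{\mfi,\mfm})^*\cong\bigotimes_hK_{i_h,k_h}$ as $G$-modules.
\end{lemma}

\begin{proof}
This is the argument of \cite{FoL1}. The variety $X_\mfi$ is resolved by an affine Bott-Samelson variety. By the Demazure character formula \cite[Chapter 8]{Ku}, the affine character of the left side is
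\[
\mathsf D_1\big(e^{m_1\Lambda_0}\mathsf D_2(\cdots\mathsf D_n(e^{m_n\Lambda_0}))\big),
\]
where $\mathsf D_h$ is the Demazure operator of the translation whose Schubert variety is $\Gr^{\varpi_{i_h}^\vee}$. Work modulo the imaginary root. Then $\mathsf D_h$ commutes with multiplication by characters of $G$, and it sends $e^{m\Lambda_0}$ to $e^{m\Lambda_0}\ch D(m,\varpi_{i_h}^\vee)$. Finally, $D(m,\varpi_i^\vee)\cong K_{i,t_im}$ by \cite{FoL2}.
\end{proof}

Fix $d$. A \textbf{row} is a pair $a=(i,k)$ with $1\le k\le d_i$, and $i(a)=i$ is its \textbf{color}. We order the rows lexicographically, write $a\sim b$ if $i(a)=i(b)$, and put $(i,k)^+=(i,k+1)$ when $k<d_i$. A \textbf{configuration} is a tuple $l=(l_a)$ of nonnegative integers with $l_a\ge l_{a^+}$. Given a dominant weight $\la$, define
\begin{align*}
\wt l&=\la-\sum_al_a\alpha_{i(a)},\\
\eps_{ab}(l)&=\min(c_{ji}l_a,\,c_{ij}l_b)\qquad\text{for } i=i(a)\ne j=i(b),\\
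P_a(l)&=\la_{i(a)}-2\sum_{b\sim a}\min(l_a,l_b)+\sum_{b\not\sim a}\eps_{ab}(l).
\end{align*}
The first sum in $P_a$ includes $b=a$. We consider two kinds of data $(\la,\sigma)$, where $\sigma=(\sigma_1,\dots,\sigma_r)$ is a list of convex functions. Either $\la$ is any dominant weight and $\sigma=0$, or the data come from a word $\mfi$ and a list $\mfk\in\Z^n_{\ge0}$ by
\begin{equation}\label{eq:sigma}
\la=\sum_hk_h\varpi_{i_h},\qquad\sigma_i(t)=\sum_{h:\,i_h=i}\max(k_h-t,0).
\end{equation}

\begin{definition}\label{def:RC}
A \textbf{rigged configuration} is a configuration $l$ together with integers $x_a$ such that
\[
\sigma_{i(a)}(l_a)\le x_a\le P_a(l),\qquad\text{and}\qquad x_a\ge x_{a^+}\ \text{ whenever }\ l_a=l_{a^+}.
\]
The set of these is denoted $\RC(d,\la,\sigma)$.
\end{definition}

In case \eqref{eq:sigma} this is the usual notion, with at most $d_i$ rows of color $i$. Indeed, a row of length zero must have $x_a=\la_{i(a)}$ and can be deleted. For the other rows, $x_a-\sigma_i(l_a)$ ranges from $0$ to the usual vacancy number $\pi_i(l_a)$, where $i=i(a)$ and
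\[
\pi_i(t)=\sum_{h:\,i_h=i}\min(k_h,t)-2\sum_{i(b)=i}\min(t,l_b)+\sum_{j\ne i}\ \sum_{i(b)=j}\min(c_{ji}t,c_{ij}l_b).
\]
The usual definition also asks that $\pi_i(t)\ge0$ at lengths $t$ that do not occur. This is automatic: $\pi_i$ vanishes at $0$, is concave between consecutive row lengths of color $i$, and is nondecreasing beyond the largest one.

\begin{theorem}\label{thm:KR}
For data as in \eqref{eq:sigma} and any $d$, the multiplicity of $V(\eta)$ in $\bigotimes_hK_{i_h,k_h}$ is at least the number of $(l,x)\in\RC(d,\la,\sigma)$ with $\wt l=\eta$.
\end{theorem}

For the Kirillov-Reshetikhin modules of the quantum affine algebra, the multiplicity equals the number of all rigged configurations of weight $\eta$. This is the main result of \cite{DK}, which builds on \cite{HKOTY,Na,He}. The classical limits of those modules are quotients of the $K_{i,k}$ \cite{Ch}, which gives the form stated here.

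\section{A bijection between rigged configurations and a set of lattice points}\label{sec:bijection}

We now shift the riggings so that they become exponents of monomials, and we describe the polytope that they fill. The formulas for $\wt l$, $\eps_{ab}$ and $P_a$ make sense for real $l$. Put
\[
s_a(l)=2\sum_{b\sim a,\ b>a}l_b-\sum_{i(b)>i(a)}\eps_{ab}(l).
\]

\begin{definition}\label{def:polytope}
Let $\cP(d,\la,\sigma)$ be the set of $(l,e)\in\R^{|d|}\times\R^{|d|}$ such that $l_{(i,1)}\ge\dots\ge l_{(i,d_i)}\ge0$ for each $i$ and, for each row $a=(i,k)$,
\begin{equation}\label{eq:ineq}
\sigma_i(l_a)+2\sum_{b\sim a,\ b>a}l_b-\sum_{i(b)>i}\eps_{ab}(l)\ \le\ e_a\ \le\ \la_i-2k\,l_a+\sum_{i(b)<i}\eps_{ab}(l).
\end{equation}
A point $(l,e)$ \textbf{satisfies condition (T)} if $e_a-e_{a^+}\ge2l_a$ whenever $l_a=l_{a^+}$. A row $a$ is \textbf{tied} if $l_a=l_{a^+}$ on the whole of $\cP(d,\la,\sigma)$. We set
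\[
\Delta(d,\la,\sigma)=\big\{(\mathbf b,l,e):\ (l,e)\in\cP(d,\la,\sigma),\ \ \mathbf b\in\Sigma(\wt l),\ \ e_a-e_{a^+}\ge2l_a\text{ for tied }a\big\}.
\]
Finally, $S(d,\la,\sigma)$ is the set of lattice points of $\Delta(d,\la,\sigma)$ that satisfy \textbf{(T)}.
\end{definition}

For a positive integer $q$ put $\sigma^{(q)}(t)=q\,\sigma(t/q)$. In \eqref{eq:sigma}, the list $q\mfk$ gives the data $(q\la,\sigma^{(q)})$.

\begin{proposition}\label{prop:bijection}
\begin{enumerate}
\item The sets $\cP(d,\la,\sigma)$ and $\Delta(d,\la,\sigma)$ are rational convex polytopes, and $\wt l$ is dominant on them.
\item The substitution $e_a=x_a+s_a(l)$ is a bijection from $\RC(d,\la,\sigma)$ to the set of lattice points of $\cP(d,\la,\sigma)$ that satisfy \textbf{(T)}.
\item The polytope $\Delta(d,\la,\sigma)$ is the closure of $\bigcup_{q\ge1}q^{-1}S(d,q\la,\sigma^{(q)})$.
\end{enumerate}
\end{proposition}

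\begin{proof}
For $a=(i,k)$ we have $\sum_{b\sim a}\min(l_a,l_b)=kl_a+\sum_{b\sim a,\,b>a}l_b$. Hence \eqref{eq:ineq} says that $\sigma_i(l_a)\le e_a-s_a(l)\le P_a(l)$. If $l_a=l_{a^+}$, then $s_a(l)-s_{a^+}(l)=2l_a$. This proves (2).

The left side of \eqref{eq:ineq} is a maximum, and the right side a minimum, of finitely many integral affine functions. So both sets are rational polyhedra. If $d_i>0$, then $\langle\wt l,\alpha_i^\vee\rangle\ge P_{(i,1)}(l)\ge0$. If $d_i=0$, then $\langle\wt l,\alpha_i^\vee\rangle\ge\la_i$. Thus $\wt l$ is dominant. This bounds $l$, and hence $e$ and $\mathbf b$, which proves (1).

For (3), note that $\Delta(d,q\la,\sigma^{(q)})=q\Delta(d,\la,\sigma)$. Let $\Pi$ be the projection of $\cP(d,\la,\sigma)$ to the $l$-coordinates. Taking $\mathbf b=0$ and each $e_a$ minimal shows that $\Delta(d,\la,\sigma)$ also projects onto $\Pi$. Its relative interior therefore maps to that of $\Pi$, where $l_a=l_{a^+}$ holds only for tied rows. So every rational point of the relative interior satisfies \textbf{(T)} and lies in the union. These points are dense.
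\end{proof}

If $\sigma=0$ and $\la$ is regular, then every sufficiently small decreasing $l$ lies in $\Pi$, so no row is tied.

\section{Newton-Okounkov bodies of convolution varieties and quasi-map spaces}\label{sec:NO}

We use highest-term valuations. A \textbf{valuation} on a $\C$-algebra $R$ is a map $\nu$ from $R\setminus\{0\}$ to a lexicographically ordered lattice that vanishes on $\C^*$ and satisfies $\nu(ss')=\nu(s)+\nu(s')$ and $\nu(s+s')\le\max(\nu(s),\nu(s'))$. Ours will have \textbf{one-dimensional leaves}, so that it takes exactly $\dim W$ values on each finite-dimensional subspace $W$. For a valuation on the section ring of $(X,L)$, the \textbf{Newton-Okounkov body} $\Delta(X,L,\nu)$ is the closed convex hull of the points $\nu(s)/q$, where $q\ge1$ and $0\ne s\in H^0(X,L^{\otimes q})$.

\subsection{Coordinates}

For $v\in\widehat\QM_d$, let $A_i(z)$ and $B_i(z)$ be the coefficients of $u_i$ and $f_iu_i$ in $v_i(z)$. Let $\Omega$ be the open set where each $A_i$ has degree $d_i$ and $\prod A_i$ has simple roots. On $\Omega$ we write
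\[
A_i(z)=\kappa_i\prod_{i(a)=i}(z-w_a),\qquad p_a=\operatorname{Res}_{z=w_a}\frac{B_{i(a)}(z)}{A_{i(a)}(z)}.
\]
The pairs $(w_a,p_a)$ are defined up to the group $\mathfrak S$ of color-preserving permutations. An element of $U^-$ fixes $A_i$ and adds a multiple of $A_i$ to $B_i$. Hence $\kappa,w,p$ are $U^-$-invariant.

\begin{lemma}\label{lem:chart}
Let $\prec$ be a total order on the colors. Let $\mathbb A\cong\C^{2|d|}$ be the space of tuples $(Q_i,R_i)$ of polynomials with $Q_i$ monic of degree $d_i$ and $\deg R_i<d_i$. Put
\[
\gamma(z)=\prod_iy_i(R_i/Q_i)\,\alpha_i^\vee(Q_i),
\]
with the factors increasing from left to right for $\prec$. There is an element $n_+\in U^-[z]$, depending polynomially on the point of $\mathbb A$, such that $\Phi_\prec=(n_+^{-1}\gamma u_i)_i$ is a morphism $\mathbb A\to\widehat\QM_d$. It has $A_i=Q_i$ and, generically,
\begin{equation}\label{eq:q}
\frac{R_i}{Q_i}=\sum_{i(a)=i}\frac{q_a}{z-w_a},\qquad\text{where}\quad q_a=p_a\prod_{j\prec i}Q_j(w_a)^{-c_{ji}}.
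\end{equation}
Moreover, the induced map $U^-\times(\C^*)^r\times\mathbb A\to\widehat\QM_d$ is birational.
\end{lemma}

\begin{proof}
If a vector $u$ is killed by $E_i$ and has weight $m$ for $\alpha_i^\vee$, then
\[
y_i(R_i/Q_i)\,\alpha_i^\vee(Q_i)\,u=\sum_{t=0}^mR_i^tQ_i^{m-t}f_i^tu/t!,
\]
which is polynomial. The factors of other colors preserve the kernel of $E_i$, and each color occurs once in $\gamma$. Hence every $\gamma u_k$ is polynomial.

Moving the torus factors to the right gives $\gamma=n\prod\alpha_i^\vee(Q_i)$, where
\[
n=\prod_iy_i\Big(\frac{R_i}{Q_i}\prod_{j\prec i}Q_j^{c_{ji}}\Big).
\]
Expand at $z=\infty$. Since the $Q_i$ are monic, the coefficients are polynomial functions on $\mathbb A$. By induction along the central series of $U^-$, we can write $n=n_+n_-$ with $n_+$ polynomial in $z$ and $n_-(\infty)=1$. Then $n_+^{-1}\gamma u_i=Q_in_-u_i$ is a polynomial with leading term $z^{d_i}u_i$. Thus $\Phi_\prec$ lands in $\widehat\QM_d$, and $A_i=Q_i$. The $f_i$-coordinate is an additive character of $U^-$, so $n$ and $n_-$ have the same residues in this coordinate. This gives \eqref{eq:q}.

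In the last map, the leading coefficients of the image determine the factors in $U^-$ and $(\C^*)^r$. The coordinates $(w,p)$ then determine a general point of $\mathbb A$. So the map is generically injective, and both sides are irreducible of the same dimension.
\end{proof}

It follows that a $U^-$-invariant section $s$ of $\OO(\la)$ has the form
\begin{equation}\label{eq:F}
s=\kappa^\la F(w,p),\qquad F=\sum_{l\in\Z_{\ge0}^{|d|}}F_l(w)\,p^l,
\end{equation}
where $F$ is $\mathfrak S$-invariant. For every order $\prec$, the function $F=s\circ\Phi_\prec$ is a polynomial in the coefficients of the $Q_i$ and $R_i$. In particular, \eqref{eq:F} holds on all of $\Omega$. The term $\kappa^\la F_lp^l$ has $T$-weight $-\wt l$.

\subsection{The valuation and the main theorem}

For a nonzero invariant section $s$, let $l$ be the lexicographically largest exponent with $F_l\ne0$. By symmetry, $l$ is a configuration. Let $e$ be the largest exponent of $w$ in the numerator of $F_l$ minus the largest exponent in its denominator. We put $\nu_0(s)=(l,e)$.

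For an arbitrary nonzero section $s$, let $b_1$ be maximal with $f_{j_1}^{b_1}s\ne0$, and put $s_1=f_{j_1}^{b_1}s/b_1!$. Continue with $j_2,\dots,j_N$ to obtain $\mathbf b\in\Z^N$ and a section $s_N$. By the Leibniz rule, $\mathbf b$ is additive and $s_N$ is multiplicative in $s$. Applied to the dual canonical basis of $V(\eta)^*$, this procedure always ends at the lowest weight vector, and $\mathbf b$ runs bijectively through $\Sigma(\eta)\cap\Z^N$ \cite{Li,BZ,Kav}. Expanding $s$ in such bases shows that $s_N$ is $U^-$-invariant. Thus
\[
\nu(s)=(\mathbf b,\nu_0(s_N))
\]
is a valuation with one-dimensional leaves on each space of sections. The same expansion shows that, for a $G$-submodule $W\subset H^0(\QM_d,\OO(\la))$,
\begin{equation}\label{eq:reduce}
\nu(W\setminus0)=\big\{(\mathbf b,l,e):\ (l,e)\in\nu_0(W^{U^-}\setminus0),\ \ \mathbf b\in\Sigma(\wt l)\cap\Z^N\big\}.
\end{equation}

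To transfer $\nu$ to $X_\mfi$ we use evaluation maps. Let $M$ be a tensor product of Demazure modules at $0$, or of Kirillov-Reshetikhin modules at various points. Let $u$ be the product of the generators, and let $\la$ be its weight. The action on $M$ integrates to the group $G_\phi=G(\C[z]/\phi)$, where $\phi$ vanishes to high order at the points involved and nowhere else. If no $v_i$ vanishes at a root of $\phi$, then $v$ reduces modulo $\phi$ to a point $gU_\phi$ of $G_\phi/U_\phi$. We set $\ev(v)=gu\in M$. The locus where $v_i$ vanishes at a given point is a quasi-map cone with $d_i$ lowered by one, so it has codimension two. By normality, $\ev$ extends to $\widehat\QM_d$. This gives a $G$-equivariant map
\begin{equation}\label{eq:ev}
M^*\to H^0(\QM_d,\OO(\la)).
\end{equation}
Every element of $U^-_\phi$ lifts to a product of $N$ root elements with entries of degree less than $\deg\phi$. So all of $U_\phi^-$ is reached once the $d_i$ exceed a bound depending only on $G$ and $\deg\phi$.

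Now take $M=\bigotimes_hD(m_h,\mu_h)$. Then $L_{\mfi,\mfm}$ is the pullback of $\OO(1)$ under a morphism $X_\mfi\to\PP(M)$. The same reduction defines a rational map $\widehat\QM_d\dashrightarrow X_\mfi$, regular outside codimension two, and $\ev$ trivializes the pullback of $L_{\mfi,\mfm}$. We call $d$ \textbf{large for} $\mfi$ if this map is dominant. By the previous paragraph, this holds once all $d_i$ are big enough. In that case the section ring of $L_{\mfi,\mfm}$ embeds $G$-equivariantly in that of $\OO(\la)$, and we restrict $\nu$ to it.

\begin{theorem}\label{thm:main}
Consider either of the following situations.
\begin{enumerate}
\item[(a)] $(X,L)=(X_\mfi,L_{\mfi,\mfm})$, the degree $d$ is large for $\mfi$, and $(\la,\sigma)$ is given by \eqref{eq:sigma} with $k_h=t_{i_h}(m_h+\dots+m_n)$.
\item[(b)] $(X,L)=(\QM_d,\OO(\la))$, with $d$ arbitrary, $\la$ dominant and $\sigma=0$.
\end{enumerate}
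Then
\begin{enumerate}
\item the values of $\nu_0$ on $H^0(X,L)^{U^-}$ are the pairs $(l,x+s(l))$ with $(l,x)\in\RC(d,\la,\sigma)$;
\item the set of values of $\nu$ on $H^0(X,L)$ is $S(d,\la,\sigma)$;
\item the Newton-Okounkov body $\Delta(X,L,\nu)$ is the polytope $\Delta(d,\la,\sigma)$.
\end{enumerate}
\end{theorem}

The proof has three parts. Proposition~\ref{prop:upper} gives the bounds $0\le x_a\le P_a(l)$ for every section on $\QM_d$. Proposition~\ref{prop:lower} raises the lower bound to $\sigma_{i(a)}(l_a)$ for sections that come from evaluation. Theorem~\ref{thm:KR} then shows that these bounds are the only constraints.

\subsection{Bounds on the values}

For a configuration $l$ put
\[
\Theta_l(w)=\prod_{a<b,\ a\sim b}(w_a-w_b)^{2l_b}\prod_{a<b,\ a\not\sim b}(w_a-w_b)^{-\eps_{ab}(l)}.
\]
This function has leading exponent $s(l)$, and it is invariant under the stabilizer $\mathfrak S_l$ of $l$. Let $\cG_l$ be the space of $\mathfrak S_l$-invariant polynomials in $w$ of degree at most $P_a(l)$ in each $w_a$.

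\begin{proposition}\label{prop:upper}
Let $s$ be a nonzero $U^-$-invariant section of $\OO(\la)$, and let $l$ be its leading exponent. Then $F_l/\Theta_l\in\cG_l$.
\end{proposition}

\begin{proof}
\emph{Poles.} By \eqref{eq:q}, the coefficients of $R_i$ are polynomials in $w$ and the sums $\sum_{i(a)=i}q_aw_a^m$. So $F$ is a polynomial in $w$ and these sums. Consequently $F_l$ has poles only along the hyperplanes $w_a=w_b$ with $i=i(a)\ne j=i(b)$. If $j\prec i$, the pole has order at most $c_{ji}l_a$. If $i\prec j$, it has order at most $c_{ij}l_b$. Since $F$ does not depend on $\prec$, the order is at most $\eps_{ab}(l)$. This argument applies to every exponent, not only the leading one.

\emph{Zeros.} Let $a<b$ have the same color. Let $\mathfrak o$ be the localization of $\C[w]$ at the prime $\tau=w_a-w_b$, and put $\xi=p_a+p_b$ and $\theta=\tau p_a$. For a rational function $\psi$ that is regular at $w_a$ and $w_b$,
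\[
\psi(w_a)p_a+\psi(w_b)p_b=\psi(w_b)\,\xi+\frac{\psi(w_a)-\psi(w_b)}{\tau}\,\theta.
\]
Hence $F$ is a polynomial over $\mathfrak o$ in $\xi$, $\theta$ and the remaining $p_c$. Take the coefficient of $\prod_{c\ne a,b}p_c^{l_c}$ in $F$, and let $H\in\mathfrak o[\xi,\theta]$ be its homogeneous part of degree $l_a+l_b$.

Since $l$ is maximal, $H$ has degree at most $l_a$ in $p_a$. By symmetry, it has degree at most $l_a$ in $p_b$. So $(p_ap_b)^{l_b}$ divides $H$ over $\C(w)$. Now $\tau^2p_ap_b=\theta(\tau\xi-\theta)$ is a primitive polynomial in $\mathfrak o[\xi,\theta]$. By Gauss's lemma,
\[
H\in(\tau^2p_ap_b)^{l_b}\,\mathfrak o[\xi,\theta]\subset\tau^{2l_b}\,\mathfrak o[p_a,p_b].
\]
Thus $F_l$ vanishes to order at least $2l_b$ along $\tau=0$. Together with the bound on poles, this shows that $F_l/\Theta_l$ is a polynomial. It is $\mathfrak S_l$-invariant because $F_l$ and $\Theta_l$ are.

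\emph{Degrees.} The involution $v_i(z)\mapsto z^{d_i}v_i(1/z)$ of $\widehat\QM_d$ commutes with $G$. It replaces $F$ by
\[
\prod_a(-w_a)^{\la_{i(a)}}\,F(1/w,\,-p/w^2).
\]
By the first step, no coefficient of this function has a pole along $w_a=0$. So $F_l$ has degree at most $\la_{i(a)}-2l_a$ in $w_a$. The degree of $\Theta_l$ in $w_a$ is $2\sum_{b\sim a,\,b\ne a}\min(l_a,l_b)-\sum_{b\not\sim a}\eps_{ab}(l)$. The difference of these two numbers is $P_a(l)$.
\end{proof}

Filter a space $W$ of invariant sections by the leading exponent $l$. By the proposition, $s\mapsto F_l/\Theta_l$ identifies each graded piece with a subspace $\gr_lW\subset\cG_l$.

Next we bound the order of vanishing at an evaluation point $\zeta$. Fix a row $a$ of color $i$, and an order $\prec$ in which $i$ is largest. For an integer $c\ge0$, let $\ord_c$ be the lowest-term monomial valuation on $\C(w,p)$ that gives weight $1$ to $w_a-\zeta$, weight $c$ to $p_a$, and weight $0$ to the other variables. The order of a vector is the least order of its coordinates. Since $\ev\circ\Phi_\prec$ is polynomial on $\mathbb A$, its order is always nonnegative.

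\begin{lemma}\label{lem:order}
Let $M$ be a single Demazure or Kirillov-Reshetikhin module at $\zeta$. Suppose that its generator $u$ has weight $\eta$ and is killed by $f_i\otimes(z-\zeta)^m\C[z]$, where $m\ge1$. Then
\[
\ord_c(\ev\circ\Phi_\prec)\ge\eta_i\min(c,m)/m.
\]
\end{lemma}

\begin{proof}
We have $\ev\circ\Phi_\prec=n_+^{-1}\gamma u$. The coefficients of $n_+$ have nonnegative order, and the factors of $\gamma$ of colors other than $i$ do not involve $w_a$ or $p_a$. The rightmost factor sends $u$ to
\[
Q_i(\zeta)^{\eta_i}\exp\Big(f_i\otimes\sum_{b\sim a}\frac{q_b}{z-w_b}\Big)u,\qquad\text{where}\quad\frac{q_a}{z-w_a}=-\sum_{t\ge0}\frac{q_a(z-\zeta)^t}{(w_a-\zeta)^{t+1}}.
\]
The operators in the exponent commute, so the terms with $t\ge m$ can be dropped. If $c\ge m$, the remaining terms have nonnegative order, while $Q_i(\zeta)$ has order $1$. This proves the lemma for $c\ge m$. For $c<m$, consider a monomial $(w_a-\zeta)^jp_a^t$ that occurs. It has $j\ge0$ and $j+mt\ge\eta_i$, and so $j+ct\ge c\eta_i/m$.
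\end{proof}

\begin{proposition}\label{prop:lower}
Let $W$ be the space of $U^-$-invariants in one of the following:
\begin{enumerate}
\item[(i)] the image of \eqref{eq:ev} for $M=\bigotimes_hK_{i_h,k_h}(z_h)$, with distinct points $z_h$;
\item[(ii)] the space $H^0(X_\mfi,L_{\mfi,\mfm})$ as in Theorem~\ref{thm:main}(a), where we set all $z_h=0$.
\end{enumerate}
Then every element of $\gr_lW$ is divisible by
\[
D_l(w)=\prod_a\ \prod_{h:\,i_h=i(a)}(w_a-z_h)^{\max(k_h-l_a,0)}.
\]
\end{proposition}

\begin{proof}
The function $\Theta_l$ has no zero or pole along $w_a=z_h$, so it suffices to estimate $F_l$. The evaluation map of a tensor product is the tensor product of the evaluation maps, so their orders add.

In case (i), take $\zeta=z_h$ with $i_h=i(a)$. Lemma~\ref{lem:order} with $c=m=1$ gives $\ord_1F\ge k_h$. Hence $F_l$ vanishes to order at least $k_h-l_a$ along $w_a=z_h$.

In case (ii), take $\zeta=0$, and let $h_1<h_2<\dots$ be the positions of the letter $i=i(a)$ in $\mfi$. Let $c$ be at most the number of these positions. By \eqref{eq:Dem} and Lemma~\ref{lem:order}, the sections coming from $M^*$ have order at least
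\[
t_i\sum_hm_h\min(c,\langle\alpha_i,\mu_h\rangle)=k_{h_1}+\dots+k_{h_c}.
\]
These sections generate $L_{\mfi,\mfm}$, so one of them is nonzero at the center of $\ord_c$ on the projective variety $X_\mfi$. The ratio of any section to that one is regular there. So the same bound holds for every section. Thus $F_l$ vanishes along $w_a=0$ to order at least $\sum_{t\le c}(k_{h_t}-l_a)$. Since $k_{h_1}\ge k_{h_2}\ge\cdots$, the maximum of this sum over $c$ is $\sigma_i(l_a)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:reduce} and Proposition~\ref{prop:bijection}(2), statement (1) implies (2). Statement (2) for all powers of $L$ implies (3), by Proposition~\ref{prop:bijection}(3). It remains to prove (1).

\emph{Case (a).} Let $W$ be as in Proposition~\ref{prop:lower}. In case (i) of that proposition, take $d$ so big that all of $U^-_\phi$ is reached. The orbit $U_\phi^-u$ spans $M$, so \eqref{eq:ev} is then injective.

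Let $\cG_l'\subset\cG_l$ be the subspace of multiples of $D_l$. It has a basis consisting of $D_l$ times $\mathfrak S_l$-orbit sums of monomials. The leading exponents of this basis are precisely the $x$ with $(l,x)\in\RC(d,\la,\sigma)$. Therefore
\[
\dim W=\sum_l\dim\gr_lW\le\sum_l\dim\cG_l'=|\RC(d,\la,\sigma)|\le\dim W,
\]
where the last inequality comes from Theorem~\ref{thm:KR} and Lemma~\ref{lem:char}. We conclude that
\begin{equation}\label{eq:onto}
\gr_lW=\cG_l'\qquad\text{for every }l.
\end{equation}
In case (ii) this is statement (1).

\emph{Case (b), for big degrees.} Put $W_d=H^0(\QM_d,\OO(\la))^{U^-}$. We must show that $\gr_lW_d=\cG_l$. Choose a word containing each letter $i$ exactly $\la_i$ times, and take all $k_h=1$. If $d$ is big enough, then \eqref{eq:onto} holds for every choice of distinct points $z_h$, because $\deg\phi$ does not depend on the points.

Write $\cG_l=\cG_l^0\otimes\cG_l^+$, separating the variables of the rows of length zero from the others. Then
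\[
\cG_l'=D_l\cdot\cG_l^+,\qquad D_l=\prod_{a:\,l_a=0}\phi_{i(a)}(w_a),\qquad\phi_i(z)=\prod_{h:\,i_h=i}(z-z_h).
\]
As the points vary, $(\phi_i)$ runs through a dense set of tuples of monic polynomials of degrees $\la_i$. A row of length zero has $P_a(l)=\la_{i(a)}$, so $\cG_l^0$ is a tensor product of symmetric powers of the spaces $\C[z]_{\le\la_i}$. Pure powers span a symmetric power, so the $D_l$ span $\cG_l^0$. The space $\gr_lW_d$ contains every $D_l\cdot\cG_l^+$, and hence it equals $\cG_l$.

\emph{Case (b), for all degrees.} Given $d$, choose a big degree $d'\ge d$. Let $s'\in W_{d'}$, with associated function $F'$. For monic polynomials $C_i$ of degrees $d_i'-d_i$, the function $v\mapsto s'(C_1v_1,\dots,C_rv_r)$ belongs to $W_d$. Multiplying $v_i$ by $C_i$ does not change $B_i/A_i$. So for general $C_i$ this section corresponds to $F'(w,w';p,0)$, where $w'$ lists the roots of the $C_i$. This expression is polynomial in $w'$, by the bound on poles, because $\eps_{ab}$ vanishes when one of the two rows has length zero. We may therefore set $w'=0$.

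Now let $g\in\cG_l$, and let $l'$ be $l$ padded with rows of length zero. Extending orbit sums of monomials gives $g'\in\cG_{l'}$ with $g'(w,0)=g(w)$. Choose $s'$ representing $g'$ in $\gr_{l'}W_{d'}$. Since $\Theta_{l'}=\Theta_l$, the section $F'(w,0;p,0)$ represents $g$ in $\gr_lW_d$. Thus $\gr_lW_d=\cG_l$. The leading exponents of $\cG_l$ are the $x$ with $(l,x)\in\RC(d,\la,0)$, and the proof is complete.
\end{proof}

For a configuration $l$ and $t\ge0$, let $n_{i,t}$ be the number of rows of color $i$ and length $t$. Let $P_{i,t}$ be the common value of $P_a(l)$ on those rows.

\begin{corollary}\label{cor:BW}
For every $d$ and every dominant $\la$, there is an isomorphism of $G\times SL_2$-modules
\[
H^0(\QM_d,\OO(\la))^*\cong\bigoplus_l\ V(\wt l)\boxtimes\bigotimes_{i,t:\ n_{i,t}>0}\Sym^{n_{i,t}}\big(\Sym^{P_{i,t}}\C^2\big),
\]
where $l$ runs over the configurations with all $P_a(l)\ge0$. If $\la$ is regular, and $\Pi$ is the polytope of real configurations with all $P_a(l)\ge0$, then
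\[
\deg(\QM_d,\OO(\la))=(N+2|d|)!\int_\Pi\ \prod_aP_a(l)\prod_{\alpha>0}\frac{\langle\wt l,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\;dl,\qquad\rho=\sum_i\varpi_i.
\]
\end{corollary}

\begin{proof}
The substitution $z\mapsto cz$ multiplies $\kappa_i$ by $c^{d_i}$ and divides $w_a$ and $p_a$ by $c$. So the diagonal torus of $SL_2$ preserves the filtration of $W_d$. On polynomials of degree $j$ in $\gr_lW_d=\cG_l$ it has weight
\[
\sum_i\la_id_i-2\Big(\sum_al_a+\deg\Theta_l+j\Big)=\sum_aP_a(l)-2j.
\]
This is the character of the displayed product of symmetric powers, which proves the first claim.

If $\la$ is regular, then no row is tied, and $\Delta(d,\la,0)$ has dimension $N+2|d|$. Condition \textbf{(T)} only affects boundary points. So the degree is $(N+2|d|)!$ times the volume. Over a point $l$, the fiber is the product of a box with sides $P_a(l)$ and the polytope $\Sigma(\wt l)$. The volume of the latter is the leading term of the Weyl dimension formula.
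\end{proof}

\section{Examples}\label{sec:examples}

We close with small cases in which the answer can be checked independently.

\begin{example}
Let $G=SL_2$, $\mfi=(1,1,1)$ and $\mfm=(0,0,1)$. Then $X_\mfi$ is a three-dimensional Bott-Samelson variety for affine $SL_2$, and the analogue of condition \textbf{(P)} fails. The degree $d=1$ is large, and \eqref{eq:ineq} reads
\[
3\max(1-l,0)\le e\le3-2l.
\]
This is the triangle with vertices $(0,3)$, $(1,0)$ and $(3/2,0)$. Its lattice points $(0,3)$, $(1,0)$ and $(1,1)$ account for $(\C^2)^{\otimes3}=V(3)\oplus V(1)\oplus V(1)$. The Newton-Okounkov body is obtained by adjoining a coordinate $0\le b\le3-2l$. It has volume $1$, in agreement with $\dim H^0(X_\mfi,L_{\mfi,\mfm}^{\otimes q})=(q+1)^3$.
\end{example}

\begin{example}
Let $G=SL_3$, $d=(1,1)$ and $\la=\varpi_1+\varpi_2$. The polytope $\cP$ is given by $l_1,l_2\ge0$ and
\[
-\min(l_1,l_2)\le e_1\le1-2l_1,\qquad0\le e_2\le1-2l_2+\min(l_1,l_2).
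\]
The configurations are $(0,0)$ and $(1,1)$, so there are $8\cdot4+1=33$ sections. The integral in Corollary~\ref{cor:BW} equals $1/20$, so the degree is $7!/20=252$. Directly, $\QM_d$ is a complete intersection of three divisors of bidegree $(1,1)$ in $\PP^5\times\PP^5$. It has $36-3$ sections and degree $\binom{10}{5}=252$.
\end{example}

\begin{example}
Let $G=\mathrm{Spin}_5$ with $\alpha_1$ long, and let $\la=2\varpi_1$, $d_1\ge2$ and $d_2\ge1$. Exactly one configuration of weight zero contributes. Its nonzero rows are $(1,1)$ in color $1$ and $(2)$ in color $2$. The $G$-invariant sections therefore form the module $\Sym^{d_1-2}(\Sym^2\C^2)$, of dimension $\binom{d_1}{2}$. This matches the $\binom{d_1+2}{2}$ inner products of the coefficients of $v_1(z)\in\C^5[z]$, taken modulo the $2d_1+1$ relations $(v_1(z),v_1(z))=0$.
\end{example}

\begin{example}\label{ex:nonfg}
Let $G=SL_2$, $d=2$ and $\la=\varpi_1$. The point with $\mathbf b=0$, $l=(0,0)$ and $e=(0,1)$ lies in the Newton-Okounkov body, but no multiple of it satisfies \textbf{(T)}. So the value semigroup is not finitely generated, although the body is a rational polytope.
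\end{example}

\end{document}
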